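\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,framed}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vo}{\mathbf{0}}
\newcommand{\vpi}{\bm{\pi}}
\newcommand{\vg}{\bm{\gamma}}
\newcommand{\vchi}{\bm{\chi}}
\newcommand{\vrho}{\bm{\rho}}
\newcommand{\mG}{\bm{\Gamma}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mW}{\mathbf{W}}

\title{Computing Parametrized Wardrop Equilibria: A Short Proof}
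\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimm and Warode showed that the Wardrop equilibria of a network with piece-wise linear costs can be computed as a function of the demand in output-polynomial time, and in time $\cO(n^{2.4}+n^2K)$ for a non-degenerate single-commodity instance with $n$ vertices and $K$ pieces of output. We give a short proof of both statements. For one commodity, we parametrize by the sum of demand and travel cost and break ties by edge index. A single pivot step then covers directed edges, capacities, jumps, constant costs and degenerate points. For the general bound, we observe that the union of the supports of all optimal solutions of a quadratic program cannot change while some optimal solution moves linearly. The resulting running time is polynomial in the input size and linear in the size of the shortest possible output.
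\end{abstract}

\section{Introduction}

In Wardrop's model~\cite{wardrop}, traffic spreads over a congested network until every commodity uses only its cheapest paths. For fixed demands, such an equilibrium is the solution of a convex program~\cite{bmw}. When all demands are scaled by a factor $\lambda\geq 0$ and the edge costs are piece-wise linear, the equilibrium can be chosen as a piece-wise linear function of $\lambda$. Klimm and Warode~\cite{kw19} studied the computation of this function. They showed that it may have exponentially many pieces, and their main result is that it can be computed in time polynomial in the input and the output. For one commodity and in the absence of degenerate points, their bound is $\cO(n^{2.4}+n^2K)$, where $K$ counts the pieces of the output.

Their proof starts from undirected networks with continuous, strictly increasing costs and removes the restrictions one at a time. Degenerate points are passed by a lexicographic perturbation. Jumps and directed edges make the Laplacian singular and require a separate move. Constant costs require limits of inverse Laplacians and a second perturbation scheme. Output-polynomiality in degenerate and multi-commodity instances rests on auxiliary convex programs for the derivative of the flow.

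\subparagraph{Our results.}
We prove the main result of~\cite{kw19}, stated as Theorem~\ref{thm:main} below, without any of these constructions.

For one commodity, we follow the equilibrium as a function of $\theta=\lambda+\mu$, where $\mu$ is, up to scaling, the cost of travelling from the source to the sink. With this parameter, no pivot can lead to a singular system, whatever the slopes of the costs are. Ties are broken by edge index, and one sum of non-negative terms shows that no basis is visited twice. The same argument serves for degenerate and non-degenerate points.

For the output-polynomial bound, we do not follow a path at all. We pick a demand that is not yet covered, find all variables that are positive in some equilibrium for it, and compute by linear programming an interval on which these variables suffice. By convexity, this interval contains a whole piece of \emph{any} equilibrium curve, unless we picked a breakpoint of that curve. The running time is thus bounded in terms of the shortest possible output, even when equilibria are not unique.

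Apart from standard linear algebra and shortest paths, we use only classical facts on a single, non-parametric quadratic program. They are listed in \S~\ref{sec:multi}, and the polynomial-time solver among them is also used in~\cite{kw19}.

\subparagraph{Further related work.}
The journal version~\cite{kw22} of~\cite{kw19} treats strictly convex, piece-wise quadratic objectives and solves a convex program in each degenerate or multi-commodity step. The homotopy in these papers and in ours goes back to Katzenelson~\cite{katzenelson}, and we keep the low-rank updates of~\cite{kw19}. Describing an edge by a monotone curve, and parametrizing such a curve by the sum of its coordinates, are ideas of Minty~\cite{minty60,minty62}. Our tie-breaking rule and the pattern of its analysis come from the least-index rules for complementarity problems of Murty~\cite{murty} and Chang~\cite{chang}.

Solutions of maximal support underlie the optimal partition approach to parametric programming~\cite{am,brt}. Ghaffari Hadigheh and Terlaky~\cite{gt} compute by linear programming the interval on which a given support stays optimal. The description of the optimal set that we use is classical, see Mangasarian~\cite{mangasarian}. Probing uncovered parameter intervals goes back to Eisner and Severance~\cite{es}; Adelgren~\cite{adelgren} does so with midpoints and complementary bases and obtains a finite algorithm. Columbano et al.~\cite{cfj} give an output-sensitive method for non-degenerate parametric complementarity problems and resolve degeneracy lexicographically. The quadratic program with one variable per cost piece is standard and appears for Wardrop equilibria in Griesbach et al.~\cite{griesbach}. Our contribution is the combination of these tools, in particular Lemma~\ref{lem:regular} and the counting argument based on Lemma~\ref{lem:support}.

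\subparagraph{Organization of the paper.}
The model and the theorem are in \S~\ref{sec:prelim}. We prove the single-commodity part in \S~\ref{sec:basic} and the general part in \S~\ref{sec:multi}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph with $V=\{1,\dots,n\}$ and $E=\{1,\dots,m\}$, without parallel edges, so that $m=\cO(n^2)$. Each edge is directed or undirected and has a fixed orientation. The column $\vg_e$ of the incidence matrix $\mG$ has entry $1$ at the head of $e$ and $-1$ at its tail. Commodity $j\in\{1,\dots,k\}$ has a source $s_j$, a sink $t_j$ and a weight $q_j>0$. The vector $\vy_j$ has entry $q_j$ at $t_j$, entry $-q_j$ at $s_j$, and zeros elsewhere. A \emph{flow for $\lambda$} is a matrix $\mX=(x_{e,j})$ whose columns satisfy $\mG\vx_j=\lambda\vy_j$, with $x_{e,j}\geq0$ on directed edges. The total flow on $e$ is $z_e=\sum_j x_{e,j}$.

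\subparagraph{Cost functions.}
Each edge has a non-decreasing cost function $l_e:\R\to\R\cup\{\pm\infty\}$ with finitely many linear pieces, such that $l_e(z)\geq0$ for $z>0$ and $l_e(z)\leq0$ for $z<0$. Jumps and constant pieces are allowed. At a jump at $z\neq0$, the function takes the one-sided limit of smaller absolute value. A directed edge has $l_e(z)=-\infty$ for $z<0$, and a capacity is a jump to an infinite value. We assume that $G$ is strongly connected by edges used in directions of positive capacity. The set $\Lambda$ of all $\lambda\geq0$ that admit a flow within the capacities is a closed interval containing $0$.

The \emph{characteristic} of $e$ is the graph of $l_e$ with the jumps filled in,
\[
C_e=\{(z,v)\in\R^2:\ l_e(z-)\leq v\leq l_e(z+)\}.
\]
It is a polygonal line, unbounded at both ends, and it is \emph{monotone}: $(z-\tilde z)(v-\tilde v)\geq0$ for any two of its points. We split it into maximal \emph{segments}, which meet at \emph{corners}. Every segment has a non-zero direction $(\alpha,\beta)\geq\vo$, and consecutive segments are not parallel. Jumps are \emph{vertical} segments ($\alpha=0$), and constant pieces are \emph{horizontal} ones ($\beta=0$).

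\subparagraph{Wardrop equilibria.}
We call a flow an \emph{equilibrium} if there are numbers $v_e$ and potentials $\vpi_j\in\R^n$ such that, for all $e$ and $j$,
\begin{equation}\label{eq:eq}
(z_e,v_e)\in C_e,\qquad \vg_e^\top\vpi_j\leq v_e,\quad\text{with equality unless $e$ is directed and $x_{e,j}=0$.}
\end{equation}
These are the flows computed in~\cite{kw19}. We check that they satisfy the usual path conditions. For a path $P$, let $\chi_{P,e}$ be $1$ on its forward edges, $-1$ on its backward edges (which must be undirected), and $0$ elsewhere. Its cost is $l_P(\vz)=\sum_{e\in P}\chi_{P,e}l_e(z_e)$. It \emph{carries} commodity $j$ if $\chi_{P,e}x_{e,j}>0$ for all $e\in P$. As in~\cite{kw19}, the path conditions for several commodities refer to directed networks.

\begin{lemma}\label{lem:paths}
Let $k=1$ or let all edges be directed. If $P$ and $Q$ are $s_j$-$t_j$-paths and $P$ carries commodity $j$ in an equilibrium, then $l_P(\vz)\leq l_Q(\vz+\epsilon\vchi_Q-\epsilon\vchi_P)$ for all $\epsilon>0$.
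\end{lemma}
\begin{proof}
By~\eqref{eq:eq}, we have $\sum_e\chi_{P,e}v_e=\pi_{j,t_j}-\pi_{j,s_j}\leq\sum_e\chi_{Q,e}v_e$. Edges that both paths use in the same direction cancel from this inequality and from the claimed one. On every other edge of $P$, the flow $z_e$ has the sign of $\chi_{P,e}$, so its term in $l_P$ is at most $\chi_{P,e}v_e$. On every other edge of $Q$, the flow is shifted in the direction $\chi_{Q,e}$, so its term in $l_Q$ is at least $\chi_{Q,e}v_e$.
\end{proof}

Letting $\epsilon\downarrow0$ gives the user equilibrium condition of Bernstein and Smith~\cite{bs}, which is Wardrop's condition when costs are continuous. Along a flow-carrying cycle, the terms $\chi_e v_e$ are non-negative and sum to zero. Such a cycle can therefore consist only of edges of cost zero, and cancelling it preserves~\eqref{eq:eq}.

\subparagraph{Problem Statement and Variants.}
An \emph{equilibrium curve} is a continuous function $\mathbf f:\Lambda\to\R^{m\times k}$ with finitely many linear pieces such that every $\mathbf f(\lambda)$ is an equilibrium for $\lambda$.
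\begin{framed}
\noindent\textsc{Parametrized Wardrop Equilibria}\\
\begin{tabular}{ll}
\textsc{Given:}& a network $G$ with cost functions $l_e$ and commodities $\vy_1,\dots,\vy_k$;\\
\textsc{Find:}& an equilibrium curve, as a list of linear pieces.
\end{tabular}
\end{framed}

\begin{theorem}\label{thm:main}
An equilibrium curve exists, and the following hold.
\begin{enumerate}
\item[(i)] For $k=1$, a pivoting algorithm computes one in finitely many steps on every instance. If it meets no degenerate point, it needs $\cO(n^{2.4}+n^2K)$ arithmetic operations after reading the input, where $K$ is the number of pieces in its output.
\item[(ii)] For any $k$ and rational data of size $L$, one can be computed in time $K^*\cdot L^{\cO(1)}$, where $K^*$ is the least number of pieces of any equilibrium curve.
\end{enumerate}
\end{theorem}

A point is degenerate if two different edges run into corners there; the formal definition is in \S~\ref{sec:basic}. In~(i), as in~\cite{kw19}, a new piece is listed whenever an edge changes its segment. The proof of the theorem uses only that the entries of each $\vy_j$ sum to zero, so a commodity may have several sources and sinks.

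\section{The Basic Algorithm}\label{sec:basic}

Let $k=1$ and drop the index $j$. We normalize $\pi_1=0$ and write $v_e=\vg_e^\top\vpi$, and likewise $v'_e=\vg_e^\top\vpi'$ and so on. The characteristic of a directed edge contains the ray below $(0,l_e(0+))$, so~\eqref{eq:eq} amounts to $(x_e,v_e)\in C_e$ for all $e$. We repeatedly use Tellegen's identity~\cite{tellegen}
\begin{equation}\label{eq:tellegen}
\textstyle\sum_e x_ev_e=\vpi^\top\mG\vx\qquad\text{for all }\vx\in\R^m,\ \vpi\in\R^n.
\end{equation}

Our parameter is $\theta=\lambda+\vy^\top\vpi$. A \emph{state} $\sigma$ selects a segment $\sigma_e$ of each characteristic; we call an edge horizontal or vertical if its segment is. The state defines the linear system
\begin{equation}\label{eq:system}
\mG\vx=(\theta-\vy^\top\vpi)\,\vy,\qquad (x_e,v_e)\text{ lies on the line through $\sigma_e$ for all $e$}.
\end{equation}
The equation of vertex $1$ is redundant, so there are as many equations as unknowns. Call a pair $(\vx,\vpi)$ \emph{tangent} to $\sigma$ if each $(x_e,v_e)$ is a multiple of the direction of $\sigma_e$. Then $x_ev_e\geq0$ for all $e$. The state is \emph{regular} if~\eqref{eq:system} is non-singular, that is, if zero is the only tangent pair with $\mG\vx=-(\vy^\top\vpi)\vy$. In that case, the solution of~\eqref{eq:system} is affine in $\theta$. Its derivative $(\vx',\vpi')$, the \emph{direction} of $\sigma$, is the unique tangent pair with
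\begin{equation}\label{eq:direction}
\mG\vx'=\lambda'\vy,\qquad\text{where }\lambda'=1-\vy^\top\vpi'.
\end{equation}
The horizontal edges of a regular state form a forest, since a circulation on them together with $\vpi=\vo$ is tangent.

\subparagraph{Initialization.}
If $l_e$ vanishes on both sides of $0$, we first replace $e$ by two opposite directed edges with costs $l_e(x)$ and $-l_e(-x)$ for $x\geq0$. The difference of their equilibrium flows satisfies the condition for $e$. After this, no point $(0,v)$ is interior to a horizontal segment.

Give each edge the length $l_e(0+)$ forwards and $-l_e(0-)$ backwards. Compute the distances $\vpi$ from vertex $1$ and a shortest path tree. Then $(0,v_e)\in C_e$ for all $e$. On a tree edge, $v_e$ equals $l_e(0+)$ or $l_e(0-)$, so we can select a non-vertical segment through $(0,v_e)$. On every other edge, we select a non-horizontal one. We start in this state with $\vx=\vo$ and $\theta=\vy^\top\vpi$, so that $\lambda=0$.

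\subparagraph{Main Loop.}
An iteration begins with a regular state and a solution of~\eqref{eq:system} in which every $(x_e,v_e)$ lies on $\sigma_e$. It proceeds as follows.
\begin{enumerate}
\item Compute the direction, and increase $\theta$ as long as every $(x_e,v_e)$ stays on $\sigma_e$. The step may have length zero. If $\lambda$ increases, output the flows passed as one piece. If the step is infinite, stop.
\item An edge \emph{blocks} if it is now at an end of its segment and $(x'_e,v'_e)$ points out of the segment. \emph{Pivot} on the blocking edge of smallest index, that is, select the other segment at its corner.
\end{enumerate}
The current point also solves the system of the new state, and every flow passed is an equilibrium for $\lambda=\theta-\vy^\top\vpi$. The loop is well-defined by the following lemma.

\begin{lemma}\label{lem:regular}
Every state visited is regular.
\end{lemma}
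\begin{proof}
Let $(\vx^\circ,\vpi^\circ)$ be tangent to the state in question, with $\mG\vx^\circ=-(\vy^\top\vpi^\circ)\vy$. By~\eqref{eq:tellegen}, the non-negative terms $x^\circ_ev^\circ_e$ sum to $-(\vy^\top\vpi^\circ)^2$. Hence they all vanish, $\vy^\top\vpi^\circ=0$, and $\mG\vx^\circ=\vo$.

In the initial state, tree edges are not vertical, so $v_e^\circ=0$ on the tree and $\vpi^\circ=\vo$. The other edges are not horizontal, so $\vx^\circ$ is a circulation on the tree and hence zero.

Now suppose that the state arises by a pivot on $e$ from a regular state $\sigma$ with direction $(\vx',\vpi')$. By~\eqref{eq:tellegen},
\[
\textstyle\sum_f\,(x'_fv^\circ_f-x^\circ_fv'_f)=\lambda'\,\vy^\top\vpi^\circ-\vpi'^\top\mG\vx^\circ=0 .
\]
For $f\neq e$, both $(x'_f,v'_f)$ and $(x^\circ_f,v^\circ_f)$ are parallel to $\sigma_f$, so the term of $f$ vanishes. Hence so does the term of $e$. Since $e$ blocks, $(x'_e,v'_e)\neq\vo$, and so $(x^\circ_e,v^\circ_e)$ is parallel to $\sigma_e$ too. Thus $(\vx^\circ,\vpi^\circ)$ is tangent to $\sigma$, and it is zero because $\sigma$ is regular.
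\end{proof}

\subparagraph{Termination and Time Complexity.}
The next lemma makes no assumption on ties.

\begin{lemma}\label{lem:norepeat}
No state is visited twice.
\end{lemma}
\begin{proof}
The value of $\theta$ at which a state is left depends only on the state, and $\theta$ never decreases. In a cycle of states, all pivots therefore take place at the same $\theta$ and the same point $(\vx,\vpi)$. Let $e$ be the largest edge pivoted in the cycle. It alternates between the two segments at one corner. So it is pivoted from the lower to the upper segment in some state, with direction $(\vx',\vpi')$, and back in another state, with direction $(\vx'',\vpi'')$. Put $\Delta_f=(x'_f-x''_f)(v'_f-v''_f)$. By~\eqref{eq:tellegen} and~\eqref{eq:direction},
\[
\textstyle\sum_f\Delta_f=-(\lambda'-\lambda'')^2\leq0 .
\]
An edge $f>e$ has the same segment in both states, so $\Delta_f\geq0$. An edge $f<e$ blocks in neither state. Small steps of equal length from $(x_f,v_f)$ in the two directions therefore stay on $C_f$, and $\Delta_f\geq0$ by monotonicity. Finally, $(x'_e,v'_e)$ and $-(x''_e,v''_e)$ are non-zero, non-negative and not parallel. Both coordinates of their sum are thus positive, and $\Delta_e>0$. This is a contradiction.
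\end{proof}

It remains to see that $\lambda$ sweeps out $\Lambda$.

\begin{lemma}\label{lem:demand}
Every visited state has $\lambda'\geq0$. If $\lambda'=0$, then $\vx'=\vo$, and either the next state has $\lambda'>0$ or the algorithm stops with $\lambda=\max\Lambda$.
\end{lemma}
\begin{proof}
We have $\lambda'(1-\lambda')=\sum_ex'_ev'_e\geq0$, so $\lambda'\geq0$. Let $\lambda'=0$. Then all terms of the sum vanish, so $\vx'$ is a circulation on the forest of horizontal edges and hence zero. In particular, $v'_e\neq0$ only on vertical edges.

Suppose that a pivot on $e$ follows. Then $v'_e\neq0$, so the old segment of $e$ is vertical and the new one is not. If the new direction $(\vx'',\vpi'')$ also had $\lambda''=0$, then $\vx''=\vo$ and hence $v''_e=0$. This pair would be tangent to the old state and satisfy~\eqref{eq:direction}. It would thus equal $(\vx',\vpi')$, contradicting $v'_e\neq0$.

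Suppose instead that the step is infinite. Each edge with $v'_e\neq0$ then moves along a vertical ray. So $x_e$ is the largest flow that $e$ admits if $v'_e>0$, and the smallest if $v'_e<0$. As $\vy^\top\vpi'=1$, every flow $\tilde\vx$ for a demand $\tilde\lambda$ within the capacities satisfies $\tilde\lambda-\lambda=\sum_e v'_e(\tilde x_e-x_e)\leq0$.
\end{proof}

We call a point of the traced curve \emph{degenerate} if two different edges block there, in the same iteration or in different ones. This can only happen when two edges are at corners simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:norepeat}, the algorithm stops. By Lemma~\ref{lem:demand}, the demand increases from $0$ through all of $\Lambda$, and the flow changes only when the demand does. The output is therefore an equilibrium curve.

Without degenerate points, every step but the first has positive length. Otherwise the edge just pivoted would be pivoted back, and a state would repeat. By Lemma~\ref{lem:demand}, one of any two consecutive later iterations then outputs a piece. So there are at most $2K+2$ iterations.

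To compute directions, let $H$ be the set of horizontal edges and $(\alpha_e,\beta_e)$ the direction of $\sigma_e$. Substituting $x'_e=(\alpha_e/\beta_e)v'_e$ for $e\notin H$ turns~\eqref{eq:direction} into
\[
\begin{pmatrix}\sum_{e\notin H}\frac{\alpha_e}{\beta_e}\vg_e\vg_e^\top+\vy\vy^\top&\mG_H\\[2pt] \mG_H^\top&\vo\end{pmatrix}
\begin{pmatrix}\vpi'\\ \vx'_H\end{pmatrix}=\begin{pmatrix}\vy\\ \vo\end{pmatrix}.
\]
Delete the row and column of vertex $1$. As $|H|\leq n-1$, we can pad the matrix with an identity block to a matrix $\mB$ of order $2n-2$, which is non-singular by Lemma~\ref{lem:regular}. The first inverse costs $\cO(n^{2.4})$ operations~\cite{bh,cw}, which dominates the shortest path computation. A pivot changes one term of the sum and, if the edge enters or leaves $H$, one row and one column. It thus adds a product $\mU\mW^\top$ in which $\mU$ and $\mW$ have at most three columns. Both matrices are non-singular, so Woodbury's formula~\cite{hager}
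\[
(\mB+\mU\mW^\top)^{-1}=\mB^{-1}-\mB^{-1}\mU(\mathbf I+\mW^\top\mB^{-1}\mU)^{-1}\mW^\top\mB^{-1}
\]
updates the inverse in $\cO(n^2)$ operations. The direction and the step length take another $\cO(n^2+m)=\cO(n^2)$.
\end{proof}

\section{Multiple Commodities and Degenerate Instances}\label{sec:multi}

Now let $k$ be arbitrary. We use three facts about minimizing a convex quadratic function over a non-empty polyhedron. The minimum is attained if the function is bounded below~\cite{fw}. A feasible point is optimal if and only if it satisfies the Karush--Kuhn--Tucker (KKT) conditions. For rational data, an exact optimal solution can be found in polynomial time~\cite{ktk}.

\subparagraph{The Quadratic Program.}
Cut the interval on which $l_e$ is finite at $0$ and at all breakpoints. For each resulting piece $p$, let $\tau_p$ be its end nearer to $0$, and let $\eta_p=1$ or $-1$ according to whether it lies to the right or to the left of $0$. Introduce a variable $u_p$ between $0$ and the length of $p$, with cost
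\[
\int_0^{u_p}|l_e(\tau_p+\eta_p\xi)|\,d\xi=\tfrac12a_pu_p^2+c_pu_p,\qquad a_p,c_p\geq0 .
\]
We minimize the total cost subject to $\mX$ being a flow for $\lambda$ and $\sum_p\eta_pu_p=z_e$ for each edge $e$, where $p$ runs over the pieces of $e$. Since $|l_e|$ is non-decreasing away from $0$, a cheapest way to represent $z_e$ is to fill the pieces from $0$ up to $z_e$. Its cost is $F_e(z_e)=\int_0^{z_e}l_e$, so this is the program of Beckmann et al.~\cite{bmw}.

\begin{lemma}\label{lem:qp}
A flow is an equilibrium if and only if it extends to an optimal solution.
\end{lemma}
\begin{proof}
Attach multipliers $\vpi_j$ to the equations $\mG\vx_j=\lambda\vy_j$ and $v_e$ to the equation of edge $e$. By the KKT conditions, a feasible point is optimal if and only if, for some multipliers, it minimizes the Lagrangian subject to the bounds on the variables. The Lagrangian separates. The term of $x_{e,j}$ is $(v_e-\vg_e^\top\vpi_j)x_{e,j}$, and it is minimal exactly under the conditions on $\vpi_j$ in~\eqref{eq:eq}. The terms of the pieces of $e$ are minimal exactly when they represent $z_e$ in a cheapest way and $z_e$ minimizes $F_e(z)-v_ez$. The latter means $(z_e,v_e)\in C_e$.
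\end{proof}

Adding slack variables and splitting free variables brings the program into the form
\begin{equation}\label{eq:qp}
\min\ \tfrac12\vu^\top\mD\vu+\vc^\top\vu\qquad\text{s.t.}\qquad \mA\vu=\vb+\lambda\vd,\quad \vu\in\R^N_{\geq0},
\end{equation}
where $\mD$ is a non-negative diagonal matrix and $\vc\geq\vo$. Its size is polynomial in $L$, and it has an optimal solution for every $\lambda\in\Lambda$. Let $S(\lambda)$ be the set of indices $i$ such that $u_i>0$ in \emph{some} optimal solution for $\lambda$.

\begin{lemma}\label{lem:support}
Suppose that $\vu(\lambda)$ is affine in $\lambda$ and optimal for all $\lambda$ in an interval $J$. Then the set $M=\{(\lambda,\vw):\lambda\in J,\ \vw\text{ optimal for }\lambda\}$ is convex, and $S(\lambda)$ is constant on the interior of $J$.
\end{lemma}
\begin{proof}
If $\vu$ and $\vw$ are optimal for the same $\lambda$, the value of their midpoint is the optimum minus $\frac18(\vu-\vw)^\top\mD(\vu-\vw)$. Hence $\mD\vw=\mD\vu$, and then also $\vc^\top\vw=\vc^\top\vu$. Conversely, these two equations give $\vw$ the same value as $\vu$. So $M$ is described by $\lambda\in J$ and
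\begin{equation}\label{eq:optset}
\mA\vw=\vb+\lambda\vd,\qquad\vw\geq\vo,\qquad\mD\vw=\mD\vu(\lambda),\qquad\vc^\top\vw=\vc^\top\vu(\lambda).
\end{equation}
These conditions are linear in $(\lambda,\vw)$, so $M$ is convex.

Let $\lambda$ and $\lambda_1$ be distinct interior points of $J$, and let $\vw$ be optimal for $\lambda_1$. Choose $\lambda_2\in J$ on the other side of $\lambda$. A strict convex combination of $\vw$ and $\vu(\lambda_2)$ is optimal for $\lambda$, and it is positive wherever $\vw$ is. Thus $S(\lambda_1)\subseteq S(\lambda)$, and equality follows by symmetry.
\end{proof}

\subparagraph{Covering the Demands.}
For $S\subseteq\{1,\dots,N\}$, let $R_S$ be the polyhedron of all $(\lambda,\vu,\vrho)$ with $\lambda\geq0$ such that $\vu$ is feasible for $\lambda$ and
\[
\vr:=\mD\vu+\vc-\mA^\top\vrho\geq\vo,\qquad r_i=0\ \text{ for }i\in S,\qquad u_i=0\ \text{ for }i\notin S .
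\]
At every point of $R_S$, the KKT conditions hold and $\vu$ is optimal for $\lambda$. The projection $I_S$ of $R_S$ to the $\lambda$-axis is a closed interval. Averaging optimal solutions gives one whose support is exactly $S(\lambda)$, and its KKT conditions show that
\begin{equation}\label{eq:cover}
\lambda\in I_{S(\lambda)}\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
The algorithm computes $\Lambda$ by a linear program and repeats the following round until $\Lambda$ is covered.
\begin{quote}
Choose a maximal uncovered interval. Let $\lambda$ be its midpoint, or its left end plus one if it is unbounded. Compute $S(\lambda)$, and mark $I_{S(\lambda)}$ as covered.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By~\eqref{eq:cover}, no set $S$ occurs twice, so there are at most $2^N$ rounds.

\emph{The output.} Let $0=\lambda_0<\dots<\lambda_h$ be the finite ends of the marked intervals, and choose an optimal solution $\vu^i$ for each $\lambda_i$. Each $[\lambda_i,\lambda_{i+1}]$ lies in some $I_S$, so a line segment in $R_S$ provides an affine optimal solution on it. By the convexity in Lemma~\ref{lem:support}, the linear interpolation of $\vu^i$ and $\vu^{i+1}$ is optimal as well. If $\Lambda$ is unbounded, then $[\lambda_h,\infty)$ lies in some $I_S$. Linear programming then finds a ray in $R_S$ above $[\lambda_h,\infty)$, and we take $\vu^h$ from its starting point. By Lemma~\ref{lem:qp}, the flow coordinates form an equilibrium curve. This also proves existence, for arbitrary real data.

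\emph{The number of rounds.} Take an equilibrium curve with $K^*$ pieces. Extend it to optimal solutions of~\eqref{eq:qp} by filling the pieces of each edge from $0$ and splitting free variables into positive and negative parts. Within a piece of the curve, the extension bends only where some $z_e$ passes from one cost piece to the next or some $x_{e,j}$ changes sign. Each of these at most $N$ events occurs at most once. The extension is therefore affine on each of $K'\leq(N+1)K^*$ intervals covering $\Lambda$.

The demands chosen by the algorithm are distinct, so at most $K'+1$ of them are ends of these intervals. If a chosen $\lambda$ is interior to one of them, then Lemma~\ref{lem:support} and~\eqref{eq:cover} show that $I_{S(\lambda)}$ covers its whole interior. This happens at most once per interval. Hence there are at most $2K'+1$ rounds.

\emph{The cost of a round.} We solve~\eqref{eq:qp} once. Then $N$ linear programs over the optimal set~\eqref{eq:optset} give $S=S(\lambda)$, and two over $R_S$ give the ends of $I_S$. The description of $R_S$ has size $L^{\cO(1)}$ regardless of how $S$ was found. So all interval ends, and hence all chosen demands, have size $L^{\cO(1)}$. With the uncovered intervals kept in a search tree, each round takes amortized time $L^{\cO(1)}$, and so does each piece of the output. The total time is $K^*\cdot L^{\cO(1)}$.
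\end{proof}

\end{document}
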